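# The covariance matrix of treatment assignments under the minimization method with many covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

Inference after minimization depends on the covariance of the treatment assignments. This covariance has had no usable formula, and its limit theory has required a fixed number of covariates. We study biased-coin minimization with $K$ independent, centered blocks of features, where $K$ ranges from $n^{2/3+o(1)}$ to order $n$. When the imbalance starts from a suitable Gaussian vector, we find the entire covariance matrix of the assignments, given the covariates, up to a factor $1+o(1)$ in every direction. It asymptotically satisfies the variance bound of the Gram–Schmidt Walk design, even for deterministic minimization. When the imbalance starts from zero and $K\asymp n$, Efron's accidental bias instead grows as $n^{a+o(1)}$, where $a=2(1-2q)^2/\pi$ and $q$ is the probability of the less balanced assignment. For both starts, the imbalance of an arbitrary additional covariate is conditionally asymptotically normal, with an explicit variance that does not exceed the variance under simple randomization.

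**Keywords:** accidental bias, covariate-adaptive design, design-based inference, Gram–Schmidt Walk, high-dimensional covariates, minimization method

## 1 Introduction

When a trial has too many prognostic factors to stratify on, subjects are often allocated by minimization (Taves, 1974; Pocock and Simon, 1975; Begg and Iglewicz, 1980). Each new subject receives, with probability $1-q$, the treatment that leaves the arms better balanced. Ma et al. (2024) extended the rule to arbitrary features of the covariates. The resulting assignments are dependent, and tests must account for this dependence (Ye and Shao, 2020; Johnson et al., 2022).

For a fixed number of strata, Hu and Zhang (2020) proved a central limit theorem whose variance involves the Poisson equation of a Markov chain. Zhao et al. (2024) estimated the limiting covariance matrix consistently by the bootstrap. They observed that it can exceed its counterpart under simple randomization, and asked when it does not. They also called for a theory in which the number of strata diverges. Zhang (2026) and Tao and Zhang (2026b) remove the inflation by changing the allocation rule. The closest work to ours is Tao and Zhang (2026a), who let the number of features diverge. For the biased-coin rule they obtain rates for the imbalance of the features themselves, and leave the imbalance of additional covariates as an open problem.

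With many factors, every subject is alone in a stratum. The natural object is then the $n\times n$ covariance matrix $\Sigma_X$ of the assignments given the covariates. It determines the randomization variance of every linear statistic, and its largest eigenvalue is the accidental bias of Efron (1971). Harshaw et al. (2024) proved a ridge-type bound on this matrix for the Gram–Schmidt Walk, a design that needs all covariates in advance.

Our main contribution is to compute $\Sigma_X$ for minimization with many covariates. Theorem 1 gives a closed form after a Gaussian start and shows that the Gram–Schmidt Walk bound holds. Theorem 2 gives the exact polynomial growth rate of the accidental bias after the usual start from zero. Theorem 3 solves the problem of Tao and Zhang (2026a), and settles the dominance question of Zhao et al. (2024), for the designs and dimensions in Assumption 1 below.

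Several ideas have precedents. Gaussian starts appear in online discrepancy theory (Liu et al., 2022; Aden-Ali, 2026), with transition rules built to preserve the Gaussian law. Our linearization resembles the Gaussian walk described by Bansal and Nikolov (2026) and the mean-field equations of Mézard and Sakellariou (2011). Brennecke et al. (2022) proved a resolvent formula for a correlation matrix in the Sherrington–Kirkpatrick model. The use of two independent copies to prove a conditional limit theorem goes back to Hoeffding (1952).

Section 2 states the results and explains the proofs. Section 3 applies them to treatment effects, and Section 4 discusses their limits. The remaining proofs are in the Appendix.

## 2 Minimization method and covariance matrix of the assignments

### 2.1 Minimization method

Let $x_1,\dots,x_n\in\mathbb R^d$ be i.i.d. feature vectors. Write $\varepsilon_j=1$ for treatment and $\varepsilon_j=-1$ for control. Fix $q\in[0,1/2)$ and an initial vector $\Lambda_0$. Subject $j$ is allocated as follows.

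Step 1. Compute the imbalance $\Lambda_{j-1}=\Lambda_0+\sum_{i<j}\varepsilon_ix_i$.

Step 2. Compare the potential imbalances $|\Lambda_{j-1}\pm x_j|^2$. Their difference is $4U_j$, where $U_j=\Lambda_{j-1}^Tx_j$.

Step 3. Choose the sign giving the smaller value with probability $1-q$, and break ties with a fair coin.

Given the past and $x_j$, the mean of $\varepsilon_j$ is thus $-c\operatorname{sgn}U_j$. Throughout,
$$c=1-2q,\qquad \kappa=\sqrt{2/\pi},\qquad a=\kappa^2c^2,\qquad \Gamma=\mathbb E\,x_1x_1^T .$$
We consider two starts.

- **Cold start:** $\Lambda_0=0$ and $q>0$. We set $v=0$.
- **Warm start:** $\Lambda_0\sim\mathcal N(0,vI)$, independently of the data, with $v=\operatorname{tr}\Gamma/(4a)$. Here $q=0$ is allowed.

**Assumption 1.** There are constants $C_0,\delta_0>0$ with $n^{2/3+\delta_0}\le K\le C_0n$ such that the following holds. The feature vector $x=(x^1,\dots,x^K)$ consists of independent, centered blocks of dimension at most $C_0$. Each satisfies $\mathbb E\exp(|x^k|^2/C_0)\le2$, and the eigenvalues of $\Gamma$ lie in $[1/C_0,C_0]$.

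This assumption is in force everywhere except in Proposition 1.

**Remark 1.** Features may be rotated and restricted to their span. The assumption therefore covers the following designs, provided weights and level probabilities are bounded away from zero and weights are bounded above.

(a) Minimization on independent factors with centered level indicators. A bounded group of dependent factors forms one block.

(b) Pocock and Simon's squared criterion, applied to consecutive pairs of subjects who receive opposite treatments. Here $x_j$ is the difference of the two weighted indicator vectors, and $n$ counts pairs.

(c) Gaussian covariates with any well-conditioned covariance matrix.

(d) Symmetrically distributed blocks together with an intercept, as in Begg and Iglewicz's rule with balanced binary factors. To see this, multiply each subject's features, assignment and response by an independent random sign. The rule is unchanged, and the intercept becomes a centered block.

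**Notations.** Let $X$ have rows $x_i^T$, and let $L$ be the strictly lower triangular part of $XX^T$. We write $\mathbb E_\omega$ for the average over $\Lambda_0$ and the coins, with the data fixed. By symmetry $\mathbb E_\omega\varepsilon=0$, so $\Sigma_X=\mathbb E_\omega\varepsilon\varepsilon^T$. Define deterministic quantities by $M_0=vI$ and
$$\sigma_j^2=\operatorname{tr}(\Gamma M_{j-1}),\qquad\theta_j=\sqrt a/\sigma_j,\qquad M_j=(I-2\theta_j\Gamma)M_{j-1}+\Gamma, \tag{1}$$
with $\theta_1=0$ for the cold start. For the warm start, $M_j=vI$ and $\theta_j=\theta:=2a/\operatorname{tr}\Gamma$ for all $j$. Finally, put
$$A=I+\operatorname{diag}(\theta_1,\dots,\theta_n)L .$$

### 2.2 Closed form for the covariance matrix

**Theorem 1.** *Consider the warm start, and let $\Omega=(A^{-1}+A^{-T})/2$. Fix $\delta>0$ and put $e_n=n^{1/2+\delta}K^{-3/4}$, which tends to zero if $\delta$ is small. With probability tending to one,*
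$$(1-e_n)\,\Omega\preceq\Sigma_X\preceq(1+e_n)\,\Omega,\qquad \Sigma_X\preceq(1+e_n)\Big\{(1-a)I+\frac{a}{\operatorname{tr}\Gamma}XX^T\Big\}^{-1}.$$

*Proof.* See Subsection 2.3. ∎

**Remark 2.** The Gram–Schmidt Walk with parameter $\phi$ has covariance at most $\{\phi I+(1-\phi)XX^T/\max_i|x_i|^2\}^{-1}$ (Harshaw et al., 2024). Since $\max_i|x_i|^2/\operatorname{tr}\Gamma\to1$ in probability, Theorem 1 gives the same bound with $\phi=1-a$. Their bound is exact for every $X$, whereas ours is asymptotic for random $X$. For deterministic minimization, the accidental bias is at most $\pi/(\pi-2)+o_P(1)$.

The usual start behaves very differently.

**Theorem 2.** *Consider the cold start.*

*(i) If $n=O(K)$, then $\lambda_{\max}(\Sigma_X)=n^{a+o_P(1)}$.*

*(ii) For any $\delta\in(0,1)$, the submatrix of $A\Sigma_XA^T$ with indices above $n^\delta$ is $(1-a)I+o_P(1)$ in operator norm.*

*Proof.* See Appendix A.6 for (i). Part (ii) is contained in Lemma 3 below. ∎

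For example, with $q=0.15$ and $K\asymp n$, the accidental bias grows roughly as $n^{0.31}$ after a cold start. It is asymptotically below $1.46$ after a warm start.

Pocock and Simon's original rule allocates single subjects using uncentered indicators, and is not covered by Assumption 1. Its accidental bias is also unbounded.

**Proposition 1.** *Apply Pocock and Simon's squared criterion, with $q>0$ and equal weights, to $K$ independent uniform binary factors. Put $\pi_0=2c/(1+c)$. Then*
$$\lim_{K\to\infty}\mathbb E\lambda_{\max}(\Sigma_X)\ge n^{a\pi_0^2/2-o(1)}\qquad\text{as }n\to\infty.$$

*Proof.* See Appendix A.8. ∎

The directions of large variance depend on the realized covariates of other subjects, and independent responses do not align with them. Let $(x_i,y_i)$ be i.i.d., with arbitrary dependence between $x_i$ and $y_i$, and let $S_n=\sum_i\varepsilon_iy_i$. Define $b=\Gamma^{-1}\mathbb E(x_1y_1)$, $P_i=\prod_{i<l\le n}(I-\theta_l\Gamma)$, and
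$$\varsigma^2(y)=\mathbb E(y_1-b^Tx_1)^2+b^T\Gamma Db,\qquad D=\frac1n\Big\{\sum_{i=1}^nP_i^2+v\,\Gamma^{-1}(I-P_0)^2\Big\}.$$

**Theorem 3.** *The following hold for both starts.*

*(i) $n^{-1}\mathbb ES_n^2-\varsigma^2(y)\to0$, uniformly over responses with $\mathbb Ey_1^2\le1$.*

*(ii) $0\preceq D\preceq\{1+o(1)\}I$ and $\|D\|=O(K/n)$. For the warm start, $D=h(n\theta\Gamma)+o(1)$ with $h(z)=(1-e^{-z})/z$.*

*(iii) If $\mathbb Ey_1^4$ is bounded, then for each real $s$, in probability,*
$$\mathbb E_\omega e^{\mathrm isS_n/\sqrt n}-e^{-s^2\varsigma^2(y)/2}\to0,\qquad n^{-1}y^T\Sigma_Xy-\varsigma^2(y)\to0.$$

*Proof.* See Appendix A.7. ∎

**Remark 3.** In Remark 1(a), let $p_0$ be the distribution of the strata and take $y_i$ to be any function of the stratum. Parts (i) and (ii) give the covariance matrix of the scaled within-stratum imbalances, and show that it is at most $\{1+o(1)\}\operatorname{diag}(p_0)$. The number of strata here is exponential in $K$. If $K=o(n)$, the design removes the whole linear contribution of the features.

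### 2.3 Proof strategy

A *replica* is an independent run of the design on the same data. Primes and superscripts $(\ell)$ distinguish replicas. Let $\mathcal F_j$ be generated by the initial vectors, and by the data and coins up to time $j$. The symbol $\mathbb E_x$ averages over a fresh feature vector.

We write $Z\prec z$, or $Z=O_\prec(z)$, if $\mathbb P(|Z|>n^\delta z)\le n^{-p}$ for all $\delta,p>0$ and large $n$, uniformly in any indices. An event holds with *overwhelming probability* if its complement has probability at most $n^{-p}$ for every $p$. Our variables have polynomially bounded moments of all orders, so such bounds also hold in $L^p$.

Put $t_j=\min(v+j,K)$, $u_j=\Lambda_{j-1}/\sigma_j$ and $V_j=u_j^Tx_j$. Let $\rho_j=t_j^{-0.35}$ if the start is cold and $j\le K^{1.01}$, and $\rho_j=K^{-1/2}$ otherwise. Let $\eta_j=\rho_j^{3/2}$. For the cold start we set $u_1=0$, and Lemmas 1 and 2 concern $j\ge2$.

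| Technique | Result |
|---|---|
| Step 1: stability of the dynamics | Lemma 1: replicas are nearly orthogonal |
| Step 2: smoothed Edgeworth expansion | Lemma 2: nonlinear terms decouple |
| Step 3: a matrix martingale over subjects | Lemma 3: $A\varepsilon$ has an explicit covariance |
| Step 4: linear algebra | Theorem 1 |

**Lemma 1.** *For distinct replicas in (iii), and any three replicas in (iv):*

*(i) $\max_k|u_j^k|\prec K^{-1/2}$;*

*(ii) $u_j^T\Gamma u_j-1\prec K^{-1/2}$;*

*(iii) $u_j^T\Gamma u_j'\prec\rho_j$;*

*(iv) $\mathbb E_x(u_j^Tx)(u_j'^Tx)(u_j''^Tx)\prec(Kt_j)^{-1/2}$.*

*Proof.* See Appendix A.3. ∎

The exponent $0.35$ lies between $1/3$ and $1-2/\pi$. The upper limit is needed for (iii). The lower limit makes $j^{-3(0.35)}$ summable.

**Lemma 2.** *Take $m\le4$ distinct replicas and independent standard normals $G_\ell$. Let $p$ be the density of $(V_j^{(\ell)}+\eta_jG_\ell)_{\ell\le m}$ given $\mathcal F_{j-1}$. Then $\sup p\prec1$. If $|\psi(z)|\le C(1+z^2)$ and $\psi$ is orthogonal under $\mathcal N(0,1)$ to polynomials of degree less than $k$, then*
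$$\int\prod_{\ell}\psi(z_\ell)\,p(z)\,dz\prec\rho_j^{km/2}.$$

*Proof.* See Appendix A.4. ∎

Define $\xi_j=\varepsilon_j+\theta_jU_j=\varepsilon_j+\sqrt aV_j$ and $r(z)=\operatorname{sgn}z-\kappa z$. Then
$$\mathbb E(\xi_j\mid\mathcal F_{j-1},x_j)=-c\,r(V_j). \tag{2}$$
The function $r$ is orthogonal to polynomials of degree at most two. Split it as $r=r_0+r_1$, where $r_0(z)=\mathbb Er(z+\eta_jG)$, so that $|r_1(z)|\le\exp(-z^2/2\eta_j^2)$. Apply the integral bound of Lemma 2 to $r_0$, and its density bound at the origin to $r_1$. For $m\in\{2,4\}$ this gives
$$\mathbb E_x\prod_{\ell\le m}r_\iota(V_j^{(\ell)})\prec\rho_j^{3m/2},\qquad\iota=0,1. \tag{3}$$

Let $\mathcal H$ be the $L^2$ space of the design's randomness, with inner product $\mathbb E_\omega(fg)$. Define the positive operator $T_j=\mathbb E_x\{r(V_j)\otimes r(V_j)\}$ on $\mathcal H$. It depends only on $x_1,\dots,x_{j-1}$, and its kernel is $\mathbb E_x\,r(V_j)r(V_j')$. It is at most twice the sum of the corresponding operators for $r_0$ and $r_1$. Hence (3) gives
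$$\|T_j\|\le\|T_j\|_{\rm HS}\prec\rho_j^3. \tag{4}$$

**Lemma 3.** *For the warm start, let $\zeta=(\Lambda_0/\sqrt v,\xi_1,\dots,\xi_n)$. For every $\delta>0$,*
$$\|\mathbb E_\omega\zeta\zeta^T-\operatorname{diag}\{I_d,(1-a)I_n\}\|=O_P(n^{1/2+\delta}K^{-3/4}).$$
*For the cold start, $\zeta=(\xi_j)_{j>n^\delta}$ satisfies $\|\mathbb E_\omega\zeta\zeta^T-(1-a)I\|=o_P(1)$.*

*Proof.* See Appendix A.5. ∎

The key observation is that row $j$ of the lower triangle of $\mathbb E_\omega\zeta\zeta^T$ involves only the first $j$ subjects. Its second moment over $x_j$ is controlled by $T_j$.

*Proof of Theorem 1.* Write $B\approx B'$ if $(1-e)B'\preceq B\preceq(1+e)B'$ for some $e=o_P(e_n)$. We have $A\varepsilon=\xi-\theta X\Lambda_0$ and $\theta^2v=a/\operatorname{tr}\Gamma$. Lemma 3, with a smaller $\delta$, therefore yields
$$A\Sigma_XA^T\approx N:=(1-a)I+aXX^T/\operatorname{tr}\Gamma .$$
The matrix $N_1=(A+A^T)/2$ differs from $N$ by the diagonal entries $a(1-|x_j|^2/\operatorname{tr}\Gamma)\prec K^{-1/2}$. So $N_1\approx N$, and
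$$\Sigma_X\approx A^{-1}N_1A^{-T}=\Omega.$$
Finally, write $A=N_1+S$ with $S$ skew-symmetric. Then $\Omega^{-1}=A^TN_1^{-1}A=N_1+S^TN_1^{-1}S\succeq N_1$. ∎

## 3 Application to inference for treatment effects

Let $Y_i(1),Y_i(0)$ be potential outcomes and $Y_i$ the observed outcome. Put $\mu_i=\{Y_i(1)+Y_i(0)\}/2$ and $\tau_i=Y_i(1)-Y_i(0)$.

### 3.1 Finite-population variance

The estimator $\hat\tau=2n^{-1}\sum_i\varepsilon_iY_i$ satisfies $\hat\tau-\bar\tau=2n^{-1}\mu^T\varepsilon$, where $\bar\tau$ is the average of the $\tau_i$. Theorem 1 and the variational formula for $\mu^TN^{-1}\mu$ give the following.

**Corollary 1.** *For the warm start, with probability tending to one and simultaneously for all potential outcomes, $\mathbb E_\omega(\hat\tau-\bar\tau)^2$ lies between $(1\mp e_n)\,4n^{-2}\mu^T\Omega\mu$. Moreover,*
$$\mathbb E_\omega(\hat\tau-\bar\tau)^2\le\frac{4(1+e_n)}{n^2}\min_\beta\Big\{\frac{|\mu-X\beta|^2}{1-a}+\frac{\operatorname{tr}\Gamma}{a}|\beta|^2\Big\}.$$

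The outcomes may contain time trends and may depend on the whole of $X$. Similarly, log-rank scores form a fixed vector $y$ under the sharp null hypothesis. Their randomization variance is then asymptotically $y^T\Omega y$, which takes one triangular solve and no simulation.

### 3.2 Tests for treatment effect

**Corollary 2.** *Let $(x_i,Y_i(1),Y_i(0))$ be i.i.d., with outcomes having bounded fourth moments. Suppose $\varsigma^2=\varsigma^2(\mu-\mathbb E\mu_1)$ is bounded away from zero.*

*(i) For both starts, the difference in means $\hat\tau_{\rm d}$ satisfies*
$$\sqrt n(\hat\tau_{\rm d}-\mathbb E\tau_1)\big/\{4\varsigma^2+\operatorname{var}\tau_1\}^{1/2}\Rightarrow\mathcal N(0,1).$$
*The two-sample $t$-test has asymptotic size at most its nominal level.*

*(ii) For the warm start and under the sharp null, let $y_i=Y_i-\bar Y$. Then $\varepsilon^Ty/(y^T\Omega y)^{1/2}$ is asymptotically standard normal given the data, in probability.*

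*Proof.* Apply Theorem 3(i) to $1$, $Y_i(k)$ and $Y_i(k)^2$. The within-arm means and variances are then consistent, and
$$\sqrt n(\hat\tau_{\rm d}-\mathbb E\tau_1)=n^{-1/2}\sum_i(\tau_i-\mathbb E\tau_1)+2n^{-1/2}\sum_i\varepsilon_i(\mu_i-\mathbb E\mu_1)+o_P(1).$$
By Theorem 3(iii), the two sums are asymptotically independent and normal. The $t$-test estimates their total variance by $4\operatorname{var}\mu_1+\operatorname{var}\tau_1+o_P(1)$, and $\varsigma^2\le\operatorname{var}\mu_1+o(1)$ by Theorem 3(ii).

Part (ii) follows from Theorems 1 and 3(iii). Replacing $\bar Y$ by $\mathbb EY_1$ changes the numerator and the denominator by only $O_P(1)$. ∎

## 4 Discussions

With many covariates, minimization acts as a linear filter applied to uncorrelated noise, and this makes its covariance explicit. The results also suggest a simple change in practice: a random initial imbalance keeps the accidental bias bounded without altering the allocation rule.

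Three limitations should be kept in mind. First, the theorems need $K\ge n^{2/3+\delta_0}$, because we sum the bounds (4) without using cancellation over time. They say nothing about trials with a handful of factors, where variance inflation does occur. Second, they need independent, centered blocks and equal allocation to two arms. Third, for Pocock and Simon's one-at-a-time rule we prove only Proposition 1. There the overall imbalance has weight of order $K$ and follows a fast chain of its own, and an exact formula remains open.

## Appendix A. Proofs related to the minimization method

### A.1 Previous results

Constants $C$ may depend on $C_0,\delta_0,q$, and $n$ is large. We use three standard results.

*Berry–Esseen* (Bentkus, 2005). Consider a sum of independent centered vectors in fixed dimension, with identity covariance. Its probability of any convex set differs from the Gaussian one by at most $C$ times the sum of the third absolute moments.

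*Burkholder* (Hall and Heyde, 1980). If martingale differences have $L^p$ norms at most $C_pz_i$ for every $p$, their sum is $O_\prec\{(\sum z_i^2)^{1/2}\}$. We apply this both over time and over blocks, stopping the process where needed.

*Martingale central limit theorem* (Hall and Heyde, 1980, Corollary 3.1). A martingale array is asymptotically normal if it satisfies Lyapunov's condition and its conditional variances sum to a constant in the limit, in probability.

### A.2 Auxiliary lemmas

**Lemma 4.** *The sequence $\sigma_j$ is nondecreasing, and $2\theta_jM_{j-1}\preceq I$. Also $\sigma_j^2\asymp Kt_j$, except at $j=1$ for the cold start. For the cold start and $j\le K$,*
$$\sigma_j^2=(j-1)\operatorname{tr}(\Gamma^2)\{1+O(\sqrt{j/K})\}.$$
*With $\pi_{ij}=\prod_{i<l\le j}(1-\theta_l/C_0)$, we have $\sum_{i\le j}\theta_i\pi_{ij}\le C$ and $\sum_{i\le j}\pi_{ij}\le Ct_j$.*

*Proof.* The claims about $\sigma_j$ and $M_j$ are immediate for the warm start, so consider the cold start. All the matrices commute, $\theta_2=O(K^{-1/2})$ and $M_2\succeq M_1$. If $M_j\succeq M_{j-1}$, then $\theta_{j+1}\le\theta_j$, and (1) gives $M_{j+1}\succeq M_j$.

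Since $M_j-M_{j-1}=\Gamma(I-2\theta_jM_{j-1})$, we get $2\theta_jM_{j-1}\preceq I$. Multiplying by $\Gamma$ and taking traces gives $\sigma_j\le CK$. Also,
$$\operatorname{tr}\Gamma^2-C\sigma_j\le\sigma_{j+1}^2-\sigma_j^2\le\operatorname{tr}\Gamma^2,$$
which yields both estimates of $\sigma_j^2$. For either start, the first sum telescopes and the second follows from $\theta_l\ge1/(CK)$ for $l\ge2$. ∎

**Lemma 5.** *Let $u^T\Gamma u=u'^T\Gamma u'=1$, and let all blocks of $u,u'$ have norm at most $\tau$. Put $\beta(u)=\sum_k|u^k|^3\le C\tau$, $R=u^T\Gamma u'$ and $g(u)=\mathbb E\{\operatorname{sgn}(u^Tx)x\}-\kappa\Gamma u$. Then:*

*(a) $\max_k|g^k(u)|\le C\{\beta(u)+\tau^2\}$;*

*(b) $\sum_k|g^k(u)|\le C\tau\sqrt K\log n$;*

*(c) $c^2|\mathbb E\operatorname{sgn}(u^Tx)\operatorname{sgn}(u'^Tx)|\le a|R|+C|R|^3+C\tau$. If $c<1$, the left side is also at most $c|R|+C\tau$.*

*Proof.* (a) We may assume that $\tau$ is small. Condition on $x^k$ and put $z=(u^k)^Tx^k$. By Berry–Esseen, the conditional mean of the sign is $\kappa z+O\{\beta(u)+z^2+\tau^2|z|\}$. Multiply by $x^k$ and average.

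(b) Let $b$ have blocks of norm at most $K^{-1/2}$, and put $Z=b^Tx+G$ with $G$ an independent standard normal. Then $\mathbb E\{\operatorname{sgn}(u^Tx)Z\}=\mathbb E\{\operatorname{sgn}(u^Tx)b^Tx\}$. The pair $(u^Tx,Z)$ has a well-conditioned covariance matrix, so its quadrant probabilities are within $C\tau$ of the Gaussian ones. Integrate over thresholds for $Z$ up to $\log n$, and use subgaussian tails beyond. This gives $|b^Tg(u)|\le C\tau\log n$. Now maximize over $b$.

(c) If $|R|$ is bounded away from one, the expectation is $(2/\pi)\arcsin R+O(\tau)$. Moreover,
$$(2/\pi)|\arcsin R|\le\min\{|R|,\ (2/\pi)|R|+|R|^3\}.$$
The first claim is trivial for $|R|\ge1/2$, and the second is trivial for $|R|\ge c$. ∎

### A.3 Proof of Lemma 1

Put $\nu_j=u_j^T\Gamma u_j-1$ and $\tilde u_j=u_j/\sqrt{1+\nu_j}$. Stop at the first time $\mathcal T$ at which $\max_k|u_j^k|>K^{-0.49}$ or $|\nu_j|>K^{-0.4}$. For the cold start we exclude $j=1$, where $\Lambda_0=0$ and all drift terms vanish. For the warm start, (i) and (ii) hold at $j=1$ by Gaussian concentration.

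**Part (i).** Let $\Delta_i=\varepsilon_ix_i+\theta_i\Gamma\Lambda_{i-1}$ and $P_{ij}=\prod_{i<l\le j}(I-\theta_l\Gamma)$, so that $\|P_{ij}\|\le\pi_{ij}$. Then
$$g_i:=\mathbb E(\Delta_i\mid\mathcal F_{i-1})=-c\,g(\tilde u_i)+\sqrt a\,\Gamma(u_i-\tilde u_i),$$
$$\Lambda_j=\Big\{P_{0j}\Lambda_0+\sum_{i\le j}P_{ij}(\Delta_i-g_i)\Big\}+\sum_{i\le j}P_{ij}g_i. \tag{5}$$
Every block of the term in braces is $O_\prec(\sqrt{t_j})$. For $i<\mathcal T$, Lemma 5 gives
$$\max_k|g_i^k|\le C\{\beta(u_i)+K^{-0.8}\}\le CK^{-0.49},\qquad\sum_k|g_i^k|\le CK^{0.1}.$$
Hence $\beta(g_i)\le CK^{-0.88}$. Apply the triangle inequality for the norm $\beta^{1/3}$ to (5), and divide by $\sigma_{j+1}$. For $j<\mathcal T$ we obtain $\beta(u_{j+1})\prec K^{-1/2}+K^{-0.88}$.

This improves the bound on $\max_k|g_i^k|$ to $O_\prec(K^{-1/2})$. A second use of (5) gives $\max_k|\Lambda_j^k|\prec\sqrt{t_j}$ for $j<\mathcal T$. Thus (i) holds up to and including time $\mathcal T$.

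**Part (ii).** Let $B$ be a deterministic polynomial in $\Gamma$, fix $j$, and set $B_i=B\prod_{i<l\le j}(I-2\theta_l\Gamma)$. For two replicas, equal or not, the increment of $\Lambda_i^TB_i\Lambda_i'$ is
$$\varepsilon_ix_i^TB_i\Lambda_{i-1}'+\varepsilon_i'x_i^TB_i\Lambda_{i-1}+\varepsilon_i\varepsilon_i'x_i^TB_ix_i+2\theta_i\Lambda_{i-1}^TB_i\Gamma\Lambda_{i-1}'.$$
We make three replacements.

- Replace the first two terms by their conditional means. The martingale error is $O_\prec(\|B\|t_j\sqrt K)$.
- Drop $g(\tilde u_i)$ and $g(\tilde u_i')$ from those means. By Lemma 5(b) and (i), this costs $O_\prec(\|B\|t_j^{3/2})$.
- Replace $x_i^TB_ix_i$ by $\operatorname{tr}(B_i\Gamma)$. This costs $O_\prec(\|B\|t_j\sqrt K)$.

For $j$ before both stopping times, we arrive at
$$\Lambda_j^TB\Lambda_j'=\Lambda_0^TB_0\Lambda_0'+\sum_{i\le j}\varepsilon_i\varepsilon_i'\operatorname{tr}(B_i\Gamma)+\sum_{i\le j}\theta_i\bar\nu_i\Lambda_{i-1}^TB_i\Gamma\Lambda_{i-1}'+O_\prec(\|B\|t_j\sqrt K), \tag{6}$$
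where $\bar\nu_i=2-(1+\nu_i)^{-1/2}-(1+\nu_i')^{-1/2}$.

Take equal replicas. By (1), the first two terms sum to $\operatorname{tr}(BM_j)$, within the stated error. Also $\bar\nu_i=\nu_i+O(\nu_i^2)$. Lemma 4 first gives the crude estimate
$$\Lambda_j^TB\Lambda_j=\operatorname{tr}(BM_j)+O(\|B\|K^{-0.4}\sigma_{j+1}^2)$$
with overwhelming probability. Now take $B=\Gamma$ in (6), and use the crude estimate on each $\Lambda_{i-1}^TB_i\Gamma\Lambda_{i-1}$. The weights
$$w_{ij}=\operatorname{tr}(B_i\Gamma)/\sigma_{j+1}^2$$
are nonnegative, nondecreasing in $i$, and sum to at most one. Since $2\theta_iM_{i-1}\preceq I$,
$$|\nu_{j+1}|\le\tfrac12\sum_{i\le j}w_{ij}|\nu_i|+O_\prec(K^{-1/2}).$$
So (ii) holds up to time $\mathcal T$. Neither stopping condition is met, and $\mathcal T>n$ with overwhelming probability. This proves (i) and (ii), and also shows that $\sum_k|g_i^k|\prec1$.

**Part (iii).** Let $R_j=u_j^T\Gamma u_j'$. Use (6) with $B=\Gamma$ and distinct replicas, and replace $\varepsilon_i\varepsilon_i'$ by its conditional mean. This gives
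$$|R_{j+1}|\le\sum_{i\le j}w_{ij}\,|\mathbb E(\varepsilon_i\varepsilon_i'\mid\mathcal F_{i-1})|+O_\prec(t_j^{-1/2}). \tag{7}$$
Lemma 5(c) bounds each summand. For the warm start, $R_1\prec K^{-1/2}$ and $a<1$, so (iii) follows by induction.

For the cold start, monotonicity of the weights and $t_i\ge(i/j)t_j$ give, for $0<\gamma<1$,
$$\sum_iw_{ij}t_i^{-\gamma}\le j^{-1}\sum_{i\le j}t_i^{-\gamma}\le t_j^{-\gamma}/(1-\gamma).$$
Suppose that $|R_{j+1}|\le\alpha\sum_iw_{ij}|R_i|+Ht_j^{-\gamma}$ for all $j$, where $\alpha<1-\gamma$ and $H\ge1$. Induction then yields $|R_j|\le CHt_j^{-\gamma}$, with boundedly many initial indices covered by $|R_j|\le2$.

Apply this first with $\alpha=c$ and $\gamma=(1-c)/2$. Next use $\alpha=a<0.65$, treating the cubic term in Lemma 5(c) as an error. Each application improves $\gamma$ to $\min(3\gamma,0.35)$. After finitely many steps, $R_j\prec t_j^{-0.35}$.

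Finally, weights with $j-i>K^{1.005}$ are superpolynomially small. For $j\ge2K^{1.005}$, (7) thus bounds $|R_{j+1}|$ by $a$ times the largest of the last $K^{1.005}$ values, plus $O_\prec(K^{-1/2})$. Iterating gives $R_j\prec K^{-1/2}$ for $j>K^{1.01}$.

**Part (iv).** For any deterministic $b$ with bounded entries, (5) gives
$$b^T\Lambda_j\prec\sqrt{Kt_j}. \tag{8}$$
Let $\Theta(z,z',z'')=\mathbb E(z^Tx)(z'^Tx)(z''^Tx)$. This is a sum over blocks of trilinear forms with bounded coefficients. Telescope $\Theta(P_{ij}\Lambda_i,P_{ij}\Lambda_i',P_{ij}\Lambda_i'')$ in $i$. Each argument has increment $P_{ij}\Delta_i$, and the blocks of $\theta_i\Gamma\Lambda_{i-1}$ are $O_\prec(K^{-1/2})$. There are four kinds of terms.

- The initial value is a sum of independent centered terms, and is $O_\prec(\sqrt K\,t_j^{3/2})$.
- A term with one increment is $b^T\Delta_i$, where $b$ is predictable with blocks $O_\prec(\pi_{ij}t_j)$. These sum to $O_\prec(t_j^2+\sqrt K\,t_j^{3/2})$.
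- A term with two increments is $O_\prec(\pi_{ij}\sqrt{Kt_j})$. Indeed, for its part quadratic in $x_i$, remove the signs. The mean over $x_i$ is then covered by (8), and the fluctuation is a sum over independent blocks. The other parts are bounded directly.
- A term with three increments is $O_\prec(\pi_{ij}K)$.

The total is $O_\prec(Kt_j)$. Division by $\sigma_{j+1}^3$ proves (iv). ∎

### A.4 Proof of Lemma 2

If $t_j\le n^\delta$, both bounds are trivial up to a factor $n^{C\delta}$. So fix $\delta>0$ and assume $t_j>n^\delta$. For $s\in\mathbb R^m$, put $z=\sum_\ell s_\ell u_j^{(\ell)}$ and
$$\varphi(s)=\mathbb E_xe^{\mathrm iz^Tx}=\prod_k\varphi_k(z^k).$$

**High frequencies.** We claim that for every $p>0$,
$$\int_{|s|\ge K^{0.45}}|\varphi(s)|e^{-\eta_j^2|s|^2/2}\,ds\prec n^{-p}. \tag{9}$$
The region $|s|>K^{0.05}/\eta_j$ is negligible. Fix $s$ in the remaining region.

Consider the window formed by the last $\min(j-1,K)$ subjects before $j$. Condition on everything before this window, except that we leave the initial vectors random when the window begins at subject 1. The window contributes $\sum_i\alpha_ix_i$ to $z$, where
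$$\alpha_i=\sum_\ell s_\ell\varepsilon_i^{(\ell)}/\sigma_j,\qquad|\alpha_i|\le CK^{-0.2}.$$
Let $\lambda^2=\sum_i\alpha_i^2$, increased by $v|s|^2/\sigma_j^2$ when the initial vectors are random.

We have $\lambda^2\ge|s|^2/(CK)\ge K^{-0.1}/C$ on an event of overwhelming probability that does not depend on $s$. This is immediate if a Gaussian start contributes. Otherwise, Lemmas 1(iii) and 5(c) show that the average of $\varepsilon_i^{(\ell)}\varepsilon_i^{(\ell')}$ over the window is $o(1)$ for $\ell\ne\ell'$, which suffices.

Now replace the signs in the window by any fixed array with $\lambda^2\ge K^{-0.1}/C$. There are at most $2^{4K}$ such arrays, and for each the blocks $z^k$ are independent. For fixed $b$ with $|b|\asymp1$, the variable $b^Tz^k$ has variance of order $\lambda^2$. By Berry–Esseen, it falls in any interval of length $O(K^{-0.2})$ with probability $O(K^{-0.2}/\lambda)$. Cover the points of $2\pi\mathbb Z$ within $K^{0.05}\lambda$ of its mean, and use Chebyshev's inequality outside. For any fixed $C'$,
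$$\mathbb P\{\operatorname{dist}(b^Tz^k,2\pi\mathbb Z)\le C'K^{-0.2}\}\le CK^{-0.1}. \tag{10}$$

Call block $k$ *bad* if $1-|\varphi_k(z^k)|^2\le K^{-0.4}$. The left side equals $\mathbb E_b\{1-\cos(b^Tz^k)\}$, where $b$ is the difference of two independent copies of $x^k$. We have $|b|\asymp1$ with probability bounded below. By Markov's inequality, a bad block therefore satisfies the event in (10) for a set of such $b$ of probability bounded below, provided $C'$ is large. By Fubini's theorem, a block is bad with probability at most $CK^{-0.1}$.

The probability that some sign array has at least $K/2$ bad blocks is thus at most
$$2^{5K}(CK^{-0.1})^{K/2}\le e^{-K}.$$
Otherwise $|\varphi(s)|\le\exp(-K^{0.6}/4)$ for the actual signs. Integrating over $s$ and applying Markov's inequality proves (9).

**Lower frequencies.** Put $\rho=n^{\delta'}\rho_j$, with $\delta'$ arbitrarily small. By Lemma 1, with overwhelming probability:

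- the covariance matrix of $(V_j^{(\ell)})_\ell$ is $I+O(\rho)$;
- its third cumulants are $O(\rho^{3/2})$;
- $\max_k|u_j^{(\ell),k}|\le n^{\delta'}K^{-1/2}\le\rho$.

Expand each $\log\varphi_k$ to third order. On the complex ball $|s|\le\rho^{-1/2}$, the function $Q(s)=\log\varphi(s)+(1-\eta_j^2)s^Ts/2$ is analytic and satisfies
$$|Q(s)|\le C(\rho|s|^2+\rho^{3/2}|s|^3+\rho^2|s|^4)\le C.$$
Let $\Pi$ be the Taylor polynomial of $e^Q$ of degree less than $km$, where $k$ is now the integer in the lemma. By Cauchy's estimates, its coefficients are bounded and $|e^Q-\Pi|\le C(\sqrt\rho\,|s|)^{km}$ on the ball of half the radius.

For real $|s|\le K^{0.45}$, all blocks of $z$ are small, so $|\varphi(s)|\le e^{-|s|^2/8}$. Together with (9), Fourier inversion gives
$$\sup|p-p_\Pi|\le C\rho^{km/2},$$
where $p_\Pi$ is the inverse transform of $\Pi(s)e^{-|s|^2/2}$. In particular, $p$ is bounded.

The function $p_\Pi$ is a linear combination of derivatives of the Gaussian density of total order less than $km$. In each derivative, some coordinate is differentiated fewer than $k$ times. Hence $\int\prod_\ell\psi(z_\ell)\,p_\Pi(z)\,dz=0$. Integrate $p-p_\Pi$ over $|z|\le\log n$ and use subgaussian tails outside. ∎

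### A.5 Proof of Lemma 3

Let $\Xi=\mathbb E_\omega\zeta\zeta^T$. All sums below are over the indices $j$ present in $\zeta$.

**Diagonal entries.** We have $\mathbb E_\omega\xi_j^2=1-a+\mathbb E_\omega\psi(V_j)$, where
$$\psi(z)=a(1+z^2)-2c\sqrt a\,|z|.$$
This function is even and has Gaussian mean zero. Smoothing it by $\eta_jG$ changes it by $O(\eta_j)$. For the smoothed version $\psi_0$, Lemma 2 with four replicas gives $\mathbb E\{\mathbb E_\omega\psi_0(V_j)\}^4\prec\rho_j^4$. The largest diagonal error is therefore $n^{o(1)}O_P\{(\sum_j\rho_j^4)^{1/4}\}$. For the warm start, the block belonging to $\Lambda_0$ is exactly $I_d$.

**Off-diagonal entries.** Let $\zeta_{<j}$ consist of the coordinates preceding $\xi_j$, padded with zeros. By (2),
$$f_j:=\mathbb E_\omega(\zeta_{<j}\xi_j)=-c\,\mathbb E_\omega\{\zeta_{<j}r(V_j)\}.$$
The off-diagonal part of $\Xi$ has norm at most $2F$, where $F^2=\|\sum_jf_jf_j^T\|$.

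For a unit vector $b$, the element $b^T\zeta_{<j}$ of $\mathcal H$ does not depend on $x_j$ and has squared norm at most $\|\Xi\|$. Thus $\mathbb E_x(b^Tf_j)^2\le\|T_j\|\,\|\Xi\|$, and
$$F^2\le\|\Xi\|\sum_j\|T_j\|+\Big\|\sum_j(f_jf_j^T-\mathbb E_xf_jf_j^T)\Big\|_{\rm HS}. \tag{11}$$
The last sum is a martingale, so its mean squared norm is at most $\sum_j\mathbb E|f_j|^4$.

Split $f_j$ according to $r=r_0+r_1$, and write each fourth power using four replicas. This gives
$$\mathbb E|f_j|^4\le8\sum_{\iota=0}^1\mathbb E\Big[(\zeta_{<j}^{(1)T}\zeta_{<j}^{(2)})(\zeta_{<j}^{(3)T}\zeta_{<j}^{(4)})\,\mathbb E_x\prod_{\ell=1}^4r_\iota(V_j^{(\ell)})\Big].$$
The conditional mean of $\xi_i\xi_i'$ is $c^2$ times the kernel of $T_i$, whose $L^2$ norm is $O_\prec(\rho_i^3)$ by (4). Since $\sum_i\rho_i^3=O(1)$, a martingale decomposition gives $\mathbb E(\zeta_{<j}^T\zeta_{<j}')^2\prec v+j$. Hence, by (3),
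$$\mathbb E|f_j|^4\prec(v+j)\rho_j^6.$$

For the warm start, the sums $\sum\rho_j^3$, $\sum(v+j)\rho_j^6$ and $\sum\rho_j^4$ are of orders $nK^{-3/2}$, $n^2K^{-3}$ and $nK^{-2}$. For the cold start with $j>n^\delta$, all three are bounded by a negative power of $n$. Substituting $\|\Xi\|\le O_P(1)+2F$ into (11) proves both claims. ∎

### A.6 Proof of Theorem 2(i)

Let $W_j=\sum_{i\le j}\varepsilon_i\otimes\varepsilon_i$, an operator on $\mathcal H$. It has the same nonzero eigenvalues as the leading $j\times j$ block of $\Sigma_X$. Let $X_j$ consist of the first $j-1$ rows of $X$.

For a unit vector $b$, the quantity $|\Gamma^{1/2}X_j^Tb|^2$ is a sum of $K$ independent subexponential variables with total mean $\operatorname{tr}\Gamma^2$. Fix a small $\delta>0$. Bernstein's inequality, a net argument and Lemma 4 give $\delta_1\in(0,1/C_0)$ such that the following hold with overwhelming probability:

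- the eigenvalues of $\theta_j^2X_j\Gamma X_j^T$ lie in $[(a-\delta)/j,(a+\delta)/j]$ for $n^\delta\le j\le\delta_1K$;
- they are at most $C/j$ for $\delta_1K<j\le n$.

By (4), we also have $\|T_j\|=o(1/j)$ uniformly for $j\ge n^\delta$. Exceptional events contribute negligibly below, because $\|W_j\|\le n$.

**Upper bound.** Fix an integer $p\ge2$ and write $W=W_{j-1}$. Expand $(W+\varepsilon_j\otimes\varepsilon_j)^p$. As $\varepsilon_j$ is a unit vector, Hölder's and Young's inequalities give
$$\operatorname{tr}W_j^p\le\operatorname{tr}W^p+(p+\delta)\,\mathbb E_\omega(\varepsilon_jW^{p-1}\varepsilon_j)+C_{p,\delta}.$$
The range of $W$ depends only on earlier coins. By (2), we may therefore replace $\varepsilon_j$ on the right by $-\theta_jU_j-c\,r(V_j)$.

We have $\mathbb E_x(U_j\otimes U_j)\preceq\|X_j\Gamma X_j^T\|\,W$. Also $\operatorname{tr}W^{p-1}\le\operatorname{tr}W^p$, since the nonzero eigenvalues of $W$ average at least one. Consequently,
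$$\mathbb E_x\mathbb E_\omega(\varepsilon_jW^{p-1}\varepsilon_j)\le\big\{(1+\delta)\theta_j^2\|X_j\Gamma X_j^T\|+(1+\delta^{-1})\|T_j\|\big\}\operatorname{tr}W^p.$$
Iterate from $j=\lceil n^\delta\rceil$, where $\operatorname{tr}W_j^p\le j^p$. This yields $\mathbb E\operatorname{tr}W_j^p\le n^{1+O(p\delta)}j^{pa}$. Since $p$ and $\delta$ are arbitrary,
$$\|W_j\|\prec j^a. \tag{12}$$

**Lower bound.** Put $J=\lceil n^\delta\rceil$, and for $j\ge J$ let
$$Q_j=\sum_{l\le J}\sum_{i\le j}(\Sigma_X)_{li}^2.$$
Then $J\le Q_j\le J\lambda_{\max}(\Sigma_X)$. By (12), the increments satisfy $0\le Q_j-Q_{j-1}\le\|W_J\|\le J^{3/4}$ with overwhelming probability.

For $J<j\le\delta_1K$, (2) and the triangle inequality give
$$\{\mathbb E_x(Q_j-Q_{j-1})\}^{1/2}\ge\{(a-\delta)Q_{j-1}/j\}^{1/2}-(J\|T_j\|)^{1/2}.$$
The last term is $o\{(Q_{j-1}/j)^{1/2}\}$. Using $(1+z)^{-1}\le1-z+z^2$, we obtain
$$\mathbb EQ_j^{-1}\le\{1-(a-2\delta)/j\}\,\mathbb EQ_{j-1}^{-1}+O(n^{-10}).$$
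Iterate up to $\delta_1K$ and apply Markov's inequality. With probability tending to one, $\lambda_{\max}(\Sigma_X)\ge n^{a-O(\delta)}$. Together with (12), this proves the claim. ∎

### A.7 Proof of Theorem 3

**Part (i).** Put $f_i=y_i-b^Tx_i+(P_ib)^Tx_i$ and $m_i=\varepsilon_if_i-\mathbb E(\varepsilon_if_i\mid\mathcal F_{i-1})$. Then $\mathbb E(x_if_i)=\Gamma P_ib$. Telescoping $(P_ib)^T\Lambda_i$ and using (2) gives the exact identity
$$S_n=b^T(P_0-I)\Lambda_0+\sum_im_i-c\sum_i\mathbb E\{r(V_i)f_i\mid\mathcal F_{i-1}\}. \tag{13}$$
The $i$th term of the last sum has squared $\mathcal H$ norm at most $\|T_i\|\,\mathbb Ef_i^2$. By (4), that sum has $L^2$ norm
$$O_\prec\Big(\sum_i\rho_i^{3/2}\Big)=O_\prec(K^{0.485}+nK^{-3/4})=o(\sqrt n),$$
uniformly over $\mathbb Ey_1^2\le1$.

For independent fresh features $x,\tilde x$, define $k_i(x,\tilde x)=\mathbb E_\omega\{\operatorname{sgn}(u_i^Tx)\operatorname{sgn}(u_i^T\tilde x)\}$. By Fubini's theorem and Lemmas 1 and 5(c), uniformly for $i\ge\sqrt n$,
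$$\mathbb Ek_i^2=\mathbb E\{\mathbb E_x\operatorname{sgn}(u_i^Tx)\operatorname{sgn}(u_i'^Tx)\}^2\to0.$$
The Cauchy–Schwarz inequality then gives
$$\mathbb E\{\mathbb E(\varepsilon_if_i\mid\mathcal F_{i-1})\}^2\le\mathbb Ef_i^2\,(\mathbb Ek_i^2)^{1/2}\to0. \tag{14}$$
The first two terms in (13) therefore have total variance
$$v|(P_0-I)b|^2+\sum_i\mathbb Ef_i^2+o(n)=n\varsigma^2(y)+o(n).$$

**Part (ii).** Lemma 4 gives $\|D\|=O(K/n)$. For the cold start, $0\preceq P_i\preceq I$, so $D\preceq I$. For the warm start, consider an eigenvalue $\gamma$ of $\Gamma$ and put $z=n\theta\gamma$. Since $2\theta v=1$, the corresponding eigenvalue of $D$ is
$$\frac{1-e^{-2z}}{2z}+\frac{(1-e^{-z})^2}{2z}+o(1)=h(z)+o(1),$$
and $h\le1$.

**Part (iii).** Pass to a subsequence along which $\varsigma^2(y)$ converges, and take two replicas. The $f_i$ have bounded fourth moments, so Lyapunov's condition holds. Since $|k_i|\le1$, the argument for (14) also gives
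$$\mathbb E\{\mathbb E(\varepsilon_i\varepsilon_i'f_i^2\mid\mathcal F_{i-1})\}^2\le\mathbb Ef_i^4\,(\mathbb Ek_i^2)^{1/2}\to0.$$
Thus the conditional covariances of $m_i$ and $m_i'$ sum to $o_P(n)$. By (14), the conditional variances of $m_i$ sum to $\sum_i\mathbb Ef_i^2+o_P(n)$. Regard the initial term in (13) as a sum of $n$ further independent Gaussian increments.

By the martingale central limit theorem, $(S_n,S_n')/\sqrt n$ converges to two independent $\mathcal N(0,\varsigma^2)$ variables. So $\chi=\mathbb E_\omega e^{\mathrm isS_n/\sqrt n}$ satisfies $\mathbb E\chi\to e^{-s^2\varsigma^2/2}$ and $\mathbb E|\chi|^2\to e^{-s^2\varsigma^2}$. This proves the first claim.

Conditional weak convergence implies $n^{-1}y^T\Sigma_Xy\ge\varsigma^2-o_P(1)$. The left side is nonnegative and has mean $\varsigma^2+o(1)$ by (i). The second claim follows. ∎

### A.8 Proof of Proposition 1

Code the factors by $\pm1$, and let $D_j=\sum_{i\le j}\varepsilon_i$. The difference of the potential imbalances is a positive multiple of
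$$KD_{j-1}+\sum_{i<j}\varepsilon_ix_i^Tx_j.$$
As $K\to\infty$ with $n$ fixed, the variables $x_i^Tx_j/\sqrt K$, $i<j$, converge jointly to independent standard normals $G_{ij}$.

In the limit, $\varepsilon_j$ has conditional mean $-c\operatorname{sgn}D_{j-1}$ if $D_{j-1}\ne0$. Otherwise its conditional mean is $-c\operatorname{sgn}\sum_{i<j}\varepsilon_iG_{ij}$. The matrix $\Sigma_X$ is a bounded function of these inputs and is almost surely locally constant at the limit. So it suffices to treat the limiting design.

After averaging over future $G$'s, $D_j$ is Efron's biased coin chain. Let $p_l(D_i)$ be its probability of being at zero $l$ steps after time $i$. The chain has constant drift towards zero and is geometrically ergodic at even times, with limiting mass $\pi_0$ at zero (Efron, 1971). Hence, for some $\lambda<1$ and all even $i+l$,
$$\mathbb E\{p_l(D_i)-\pi_0\}^2\le C\lambda^l.$$

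Put $Q_j=\sum_{i\le j}\mathbb E(\Sigma_X)_{1i}^2$, so that $1\le Q_n\le\mathbb E\lambda_{\max}(\Sigma_X)$. Let $j\ge3$ be odd. Apply Bessel's inequality with respect to $G_{1j},\dots,G_{j-1,j}$, and then Jensen's inequality over the $G$'s revealed after time $i$. This gives
$$Q_j-Q_{j-1}\ge\frac a{j-1}\sum_{i<j}\mathbb E\big[\mathbb E_\omega\{\varepsilon_1\varepsilon_i\mathbb 1(D_{j-1}=0)\}\big]^2\ge\frac aj\sum_{i<j}\mathbb E\big[\mathbb E_\omega\{\varepsilon_1\varepsilon_i\,p_{j-1-i}(D_i)\}\big]^2.$$
Given $\delta\in(0,\pi_0)$, discard the last $l$ terms, with $l$ a large constant. By the triangle inequality, the right side is at least $a(\pi_0-\delta)^2Q_{j-1-l}/j$.

It follows that $Q_j\to\infty$. Since the increments are at most one, $Q_{j-1-l}/Q_{j-1}\to1$. Multiplying over odd $j\le n$ gives $Q_n\ge n^{a(\pi_0-\delta)^2/2-o(1)}$. Letting $\delta\to0$ completes the proof. ∎
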